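\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}

\title[Monomial decompositions of the wavelet representation]{Monomial decompositions of the wavelet representation for arbitrary dilation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

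\begin{abstract}
Lim, Packer and Taylor decomposed the wavelet representation of an expansive integer matrix as a direct integral of irreducible monomial representations. We determine exactly when such a decomposition exists, for every countable group of affine maps of $\Rn$, or of a simply connected nilpotent Lie group, that contains a lattice of translations. It exists if and only if the representation is contained in one induced from a normal abelian subgroup. For a single matrix $A\in\GL(n,\R)$ this means that $A$ is not similar to an orthogonal matrix of infinite order, and we find the type and multiplicity of the representation for every $A$. We also decompose into irreducibles the wavelet representation of an arbitrary automorphism of a nilpotent group.
\end{abstract}

\maketitle

\section{Introduction}

The work of X.~Dai and D.~Larson \cite{DL} drew attention to the group generated by the translation and dilation operators of wavelet theory. L.-H.~Lim, J.~Packer and K.~Taylor \cite{LPT} analyzed its action on $L^2(\Rn)$ when the translations come from $\Z^n$ and the dilation is an integer matrix which is expansive, meaning that all its eigenvalues have modulus greater than one. They proved that this representation is a direct integral, over a wavelet set, of irreducible representations induced from characters of the translation subgroup.

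Their theorem has been extended in two directions. B.~Currey, A.~Mayeli and V.~Oussa \cite{CMO} replaced $\Rn$ by a nilpotent Lie group and the matrix by a real diagonal automorphism. The components of their decomposition may be reducible, but are irreducible when the automorphism is expansive. L.~Baggett, K.~Merrill, Packer and Taylor \cite{BMPT} treated shifts by a wallpaper group together with dilation by $3$. Wavelet theory has meanwhile moved well beyond expansive matrices. M.~Bownik and D.~Speegle \cite{BS} characterized the matrices that have wavelet sets, and J.~T.~van Velthoven and F.~Voigtlaender \cite{VV} found orthonormal wavelets for matrices that have none.

We work in a setting that includes all of these. Let $N$ be a connected, simply connected nilpotent Lie group, identified with $\Rn$ by the exponential map. Let $\Aff(N)=N\rtimes\Aut(N)$ be the group of maps $g=(b,h)\colon t\mapsto b\,h(t)$. It acts faithfully on $L^2(N)$ by
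\[
W(g)f(t)=\abs{\det h}^{-1/2}f(g^{-1}t).
\]
By a \textbf{wavelet group} we mean a countable subgroup $G$ of $\Aff(N)$ whose translation subgroup $\Lambda=G\cap N$ contains a lattice of $N$. The image $H\cong G/\Lambda$ of $G$ in $\Aut(N)$ is the \textbf{dilation group}, and the restriction of $W$ to $G$ is the \textbf{wavelet representation}. We write $\Gb$ for the closure of $G$ in $\Aff(N)$ and $Q$ for the identity component of $\Gb$. A representation is \textbf{monomial} if it is induced from a one-dimensional representation of some subgroup.

The aim of this paper is to find the exact range of validity of the theorem of \cite{LPT}. In Section 2 we prove, for every wavelet group, that $W$ is a direct integral of irreducible monomial representations if and only if it is contained in a representation induced from a normal abelian subgroup. The difficulty is that the inducing subgroups of a decomposition need not be abelian or normal, and may vary from one component to another. We control them by a zero-one law for the spectral measures of abelian groups of affine maps.

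In Section 3 we take $N=\Rn$. There the inducing subgroup can be taken to be $\Lambda$ precisely when $H$ has a tiling set in the frequency domain, and this is so whenever a wavelet frame exists. We then describe $W$ for every invertible real matrix. Infinite multiplicity, type $\mathrm{II}$ algebras and the absence of any monomial decomposition all occur, none of which is possible for an expansive matrix. In Section 4 we return to nilpotent groups and obtain an irreducible decomposition for every automorphism.

The passage from a tiling set to a direct integral is the method of \cite{LPT}, where it is already remarked that tiling by translations is not needed. We also use Mackey's irreducibility criterion \cite{M}, a halving argument of the kind used by R.~Kadison \cite{K}, the cross-sections of \cite{LSST}, and a theorem of Currey and Oussa \cite{CO}.

\section{Using a normal abelian subgroup to decompose the wavelet representation}

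All Hilbert spaces are separable, and all representations are unitary and continuous. We write $\lambda_L$ for the regular representation of a second countable locally compact group $L$. We write $\pi\le\rho$ if $\pi$ is equivalent to a subrepresentation of $\rho$, and $\pi\ll\rho$ if $\pi\le\infty\cdot\rho$.

Let $S$ be an open subgroup of $L$. We call a representation $\pi$ of $L$ \textbf{subinduced} from $S$ if $\pi\le\Ind_S^L\tau$ for some $\tau$. Compressing the projection onto the inducing subspace then gives a positive operator $a$, commuting with $\pi(S)$, such that
\begin{equation}\label{eq:a}
\sum_{gS\in L/S}\pi(g)\,a\,\pi(g)^*=I.
\end{equation}
Conversely, given such an $a$, the map that sends $f$ to the function $g\mapsto a^{1/2}\pi(g)^{-1}f$ shows that $\pi\le\Ind_S^L(\pi|_S)$. These three conditions are therefore equivalent. They pass to subrepresentations and direct sums. They persist when $S$ is replaced by a conjugate or by a larger subgroup, and also by an open subgroup $S'$ of finite index, because then $\tau\le\Ind_{S'}^S(\tau|_{S'})$.

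Recall that $\Aff(N)$ is a real linear algebraic group, acting on $N=\Rn$ by polynomial maps of bounded degree. The subgroup $N$ is unipotent, and $\Lambda$ is Zariski dense in it \cite[Chapter II]{R}. A unipotent element $u\ne1$ generates an unbounded group, and anything that commutes with a nonzero power of $u$ commutes with $u$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every wavelet group $G$ the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is a direct integral of monomial representations of $G$;
\item[(ii)] $W$ is a direct integral of irreducible monomial representations of $G$;
\item[(iii)] $W$ is subinduced from a normal abelian subgroup $M$ of $G$.
\end{enumerate}
If they hold, then $Q$ is abelian and consists of unipotent elements, and $M$ can be chosen to contain $G\cap Q$. Moreover, there are an abelian subgroup $S\supseteq M$ of $G$ and a measurable function $m\colon\widehat S\to\{0,1,\dots,\infty\}$ such that
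\begin{equation}\label{eq:main}
W\cong\int_{\widehat S}^{\oplus}m(\chi)\,\Ind_S^G\chi\;d\nu(\chi),
\end{equation}
where $\nu$ is the spectral measure of $W|_S$ and $\Ind_S^G\chi$ is irreducible for $\nu$-almost every $\chi$.
\end{theorem}

The proof needs two lemmas and two propositions. We put $[g,x]=gxg^{-1}x^{-1}$.

\begin{lemma}\label{lem:aff}
\textup{(a)} A subgroup of $\Aff(N)$ that fixes a nonzero vector of $L^2(N)$ is relatively compact.

\textup{(b)} If $g\in\Aff(N)$ commutes with $[g,x]$ for every $x\in\Lambda$, then $g$ is unipotent. In particular, every normal abelian subgroup of $G$ or $\Gb$ consists of unipotent elements.
\end{lemma}

\begin{proof}
(a) Let $g_k\to\infty$ in $\Aff(N)$. After passing to a subsequence, and to inverses if necessary, the largest modulus $c_k$ of a coefficient of the polynomial map $g_k$ tends to infinity, and $g_k/c_k$ converges to a nonzero polynomial map. Hence $g_k(t)\to\infty$ for almost every $t$. If $f$ is bounded and supported in a ball $\Omega$, then
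\[
\abs{\ip{W(g_k)f}{f}}\le\|f\|_2\|f\|_\infty\,\abs{\Omega\cap g_k^{-1}\Omega}^{1/2}\to0.
\]
By density, $\ip{W(g_k)f}{f}\to0$ for all $f\in L^2(N)$, and (a) follows.

(b) Let $\theta$ be conjugation by $g=(b,h)$ on $N$. The polynomial identity $\theta(\theta(x)x^{-1})=\theta(x)x^{-1}$ holds on $\Lambda$, and hence on $N$. Differentiating at the identity gives $(d\theta-1)^2=0$. Now $\theta$ and $h$ agree modulo the normal unipotent group of inner automorphisms. So $h$ is unipotent, and therefore so is $g$.
\end{proof}

When its normal subgroup is trivial, the next lemma is Mackey's criterion \cite{M}.

\begin{lemma}\label{lem:mackey}
Let $S$ be an open subgroup of $L$, and let $\rho$ be a representation of $S$ whose restriction to some normal subgroup $L_0\subseteq S$ of $L$ is irreducible. If $\Ind_S^L\rho$ is reducible, then there are $g\in L\setminus S$ and a unitary $u$ such that $S_g=S\cap g^{-1}Sg$ has finite index in $S$ and
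\[
u\rho(s)u^*=\rho(gsg^{-1}),\qquad s\in S_g.
\]
The element $g$ may be replaced by any element of $Sg$.
\end{lemma}

\begin{proof}
Let $\Pi=\Ind_S^L\rho$, let $P$ be the projection onto the inducing subspace, and let $x$ be a nonscalar operator commuting with $\Pi$. The operators $x_g=P\Pi(g)xP$ satisfy $x_{sgs'}=\rho(s)x_g\rho(s')$ for $s,s'\in S$. Thus $x_g\rho(s)=\rho(gsg^{-1})x_g$ for $s\in S_g$, and since $L_0\subseteq S_g$, each $x_g$ is a multiple of a unitary. If $x_g=0$ for all $g\notin S$, then $x$ is scalar on the range of $P$, and hence scalar. So $x_g\neq0$ for some $g\notin S$. For $v$ in the range of $P$ we have $\sum_{Sg'}\|x_{g'}v\|^2=\|xv\|^2$, and the $[S:S_g]$ cosets contained in $SgS$ contribute equally to this sum. The index is therefore finite.
\end{proof}

The first proposition allows us to pass decompositions to subrepresentations, which is not automatic outside type I. We use the comparison theory of projections as presented in \cite{KR}.

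\begin{proposition}\label{prop:sub}
Let $S$ be an open subgroup of $L$, and let $\sigma=\int_Z^\oplus\rho_z\,dz$ be a representation of $S$ whose commutant is the diagonal algebra $L^\infty(Z)$. Suppose that $\Ind_S^L\rho_z$ is irreducible for almost every $z$, and put $\Pi_{Z'}=\int_{Z'}^\oplus\Ind_S^L\rho_z\,dz$ for $Z'\subseteq Z$. Then every $\pi\ll\Pi_Z$ is equivalent to a countable direct sum $\bigoplus_i\Pi_{Z_i}$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the commutant of $\Pi_Z$. Since the components are irreducible, $\mathcal A=L^\infty(Z)$ is maximal abelian in $\mathcal M$, and in particular contains the center. By Zorn's lemma it suffices to find, for each nonzero projection $e\in\mathcal M$, a nonzero projection $f\in\mathcal A$ with $f\precsim e$.

If $e$ is infinite, it majorizes a properly infinite projection. The latter is equivalent to its central support, which serves as $f$. So assume that $e$ is finite. Cutting down by its central support, we may assume that this support is $1$. Then $\mathcal M$ has a faithful normal semifinite trace $\tau$.

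Let $P$ be the projection onto the space of $\sigma$, let $v$ be a cyclic vector for $\sigma$, and put $\varphi(x)=\ip{xv}{v}$. As $v$ is cyclic for $\Pi_Z$, the functional $\varphi$ is faithful on $\mathcal M$. For $x\in\mathcal M$ the operator $PxP$ commutes with $\sigma$ and so lies in $\mathcal AP$. Hence $\varphi(xy)=\varphi(yx)$ for all $y\in\mathcal A$. The density of $\varphi$ with respect to $\tau$ therefore commutes with $\mathcal A$, and is affiliated with $\mathcal A$. Its spectral projection for $[\epsilon,\infty)$, with $\epsilon>0$ small, is a nonzero finite projection $f_0\in\mathcal A$.

Let $\tr$ be the center-valued trace of the finite algebra $(e\vee f_0)\mathcal M(e\vee f_0)$. After another central cut that keeps $f_0$ nonzero, $\tr(e)\ge2^{-k}$ for some $k$. Suppose that we have a nonzero projection $f_i\le f_0$ in $\mathcal A$ with $\tr(f_i)\le2^{-i}$. If $f_i$ is abelian, then $f_i\precsim e$ and we are done. Otherwise $\mathcal Af_i$ is not the center of $f_i\mathcal Mf_i$, so there is a projection $p\le f_i$ in $\mathcal A$ such that the central supports of $p$ and $f_i-p$ have a nonzero product $z$. Split $z$ into the part where $\tr(p)\le\tr(f_i-p)$ and the rest. Taking $p$ on the first part and $f_i-p$ on the second gives a nonzero $f_{i+1}\in\mathcal A$ with $\tr(f_{i+1})\le\tr(f_i)/2$. If we reach $f_k$, then $\tr(f_k)\le\tr(e)$, so that $f_k\precsim e$.
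\end{proof}

The second proposition is the zero-one law.

\begin{proposition}\label{prop:01}
Let $S$ be a closed abelian subgroup of $\Aff(N)$, and let $S'$ be an open subgroup of $S$. If some nonzero subrepresentation of $W|_S$ is subinduced from $S'$, then so is $W|_S$.
\end{proposition}

\begin{proof}
Let $\mathbf S=\mathbf S_s\times\mathbf S_u$ be the Zariski closure of $S$ in $\Aff(N)$, split into its semisimple and unipotent parts. It is an abelian Lie group with finitely many components. So $S$ is compactly generated and $\widehat S$ is a Lie group.

We first compute the spectral measure $\nu$ of $W|_S$. The orbits of $\mathbf S$ in $N$ are locally closed, so the orbit space is countably separated \cite[Sections 2.1 and 3.1]{Z}. Disintegrating Lebesgue measure over it exhibits $W|_{\mathbf S}$ as a direct integral of the regular representations of the groups $\mathbf S/\mathbf S_t$, where $\mathbf S_t$ is the stabilizer of $t$. Thus a Borel subset of $\widehat{\mathbf S}$ is null for $W|_{\mathbf S}$ exactly when it meets $\mathbf S_t^\perp$ in a Haar null set for almost every $t$.

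The diagonalizable group $\mathbf S_s$ has only countably many algebraic subgroups, and each nontrivial one fixes only a null subset of $N$. Hence $\mathbf S_t\subseteq\mathbf S_u$ for almost every $t$. Regard the Lie algebra $\mathfrak u$ of $\mathbf S_u$ as a space of polynomial vector fields on $\Rn$. For these $t$ we have $\mathbf S_t=\exp\{X\in\mathfrak u\mid X(t)=0\}$, and so
\[
\mathbf S_t^\perp=\widehat{\mathbf S}_s\times\{X\mapsto\ip{\xi}{X(t)}\mid\xi\in\Rn\}\subseteq\widehat{\mathbf S}_s\times\mathfrak u^*.
\]
The group $\widehat{\mathbf S}_s$ is a countable union of cosets of a vector group, and $\ip{\xi}{X(t)}$ is polynomial in $(t,\xi)$. Restricting characters to $S$, we find that $\nu$ is equivalent to a countable sum of translates of one measure $\nu_0$. This $\nu_0$ is the image of the Lebesgue measure class under a real analytic map $\Phi\colon\R^l\to\widehat S$.

Let $T\subseteq\widehat S$ be the compact annihilator of $S'$, with Haar measure $\mu_T$. If a representation $\pi$ of $S$ has spectral measure $\mu$, then $\Ind_{S'}^S(\pi|_{S'})=\pi\otimes\lambda_{S/S'}$ has spectral measure $\mu*\mu_T$. So $\pi$ is subinduced from $S'$ if and only if $\mu\ll\mu*\mu_T$. By hypothesis there is a nonzero $\mu\ll\nu$ with $\mu\ll\mu*\mu_T\ll\nu*\mu_T$. Thus $\nu$ and $\nu*\mu_T$ are not mutually singular.

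The measure $\nu_0*\mu_T$ is the image of the Lebesgue class on $\R^l\times T$ under the analytic map $\Psi(\omega,\chi)=\Phi(\omega)\chi$. Let $d\le d'$ be the maximal ranks of $\Phi$ and $\Psi$. Both are attained almost everywhere. The measure $\nu$ is carried by countably many $d$-dimensional submanifolds, and if $d<d'$ these are null for $\nu*\mu_T$. Hence $d=d'$.

Let $\omega$ be a point where $\Phi$ has rank $d$. By the constant rank theorem, $\Psi$ near $(\omega,1)$ and $\Phi$ near $\omega$ are submersions into the same $d$-dimensional submanifold. A set that is null for $\nu_0*\mu_T$ is null in this submanifold near $\Phi(\omega)$, so its preimage under $\Phi$ is null near $\omega$. It follows that $\nu_0\ll\nu_0*\mu_T$, and therefore $\nu\ll\nu*\mu_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (ii) implies (i). We next show that (iii) implies \eqref{eq:main}, and hence (ii).

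The group $M\Lambda$ is nilpotent by Fitting's theorem. Let $S_0$ be maximal among its normal abelian subgroups that contain $M$. As in any nilpotent group, $S_0$ is its own centralizer in $M\Lambda$. Let $S$ be a maximal abelian subgroup of $G$ containing $S_0$. For $g\in S$ and $x\in\Lambda$, both $g$ and $xg^{-1}x^{-1}$ centralize $S_0$. So $[g,x]\in\Lambda$ centralizes $S_0$, lies in $S_0$, and commutes with $g$. By Lemma \ref{lem:aff}(b), $S$ consists of unipotent elements.

By Lemma \ref{lem:aff}(a), no $s\ne1$ in $S$ fixes a nonzero vector, so $\nu\{\chi\mid\chi(s)=1\}=0$. Almost every $\chi\in\widehat S$ is thus injective. If $\Ind_S^G\chi$ were reducible for an injective $\chi$, Lemma \ref{lem:mackey} would give $g\notin S$ centralizing a subgroup of finite index in $S$. By unipotence $g$ would centralize $S$, contrary to maximality. Finally, $W$ is subinduced from $S$, so
\[
W\le\Ind_S^G(W|_S)\ll\int_{\widehat S}^\oplus\Ind_S^G\chi\,d\nu(\chi),
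\]
and Proposition \ref{prop:sub} gives \eqref{eq:main}.

Now assume (i), and write $W=\int_X^\oplus\pi_x\,dx$ over a standard probability space. A representation $\pi$ of $G$ is monomial exactly when it has a cyclic unit vector $v$ with $\abs{\ip{\pi(g)v}{v}}\in\{0,1\}$ for all $g$. This is a Borel condition, so by von Neumann's selection theorem we may choose such vectors $v_x$ measurably. The diagonal operators commute with $W(\Gb)$, so we may also assume that each $\pi_x$ extends continuously to $\Gb$. By continuity,
\[
S_x=\{g\in\Gb\mid\abs{\ip{\pi_x(g)v_x}{v_x}}=1\}
\]
is an open subgroup, and $\pi_x$ is induced from a character of $S_x$. The normal subgroup $Q$ lies in $S_x$, so $\pi_x(Q)$ is diagonal. Hence $W(Q)$ is commutative, and $Q$ is abelian. By Lemma \ref{lem:aff}(b) it consists of unipotent elements. A compact subgroup of $\Gb$ therefore meets the open subgroup $Q$ trivially, and is finite.

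We claim that, off a null set, each $S_x$ has an open abelian subgroup of finite index and only countably many groups $S_x$ occur. For finite $\Sigma\subseteq G$, put $X_\Sigma=\{x\mid\Sigma\subseteq S_x\}$, and discard those $X_\Sigma$ that are null. If $X_\Sigma$ is not null, the commutator subgroup of $\langle\Sigma\rangle$ fixes the vector $\int_{X_\Sigma}^\oplus v_x\,dx$, and so is finite by Lemma \ref{lem:aff}(a). Thus the commutator subgroup of $S_x\cap G$ is periodic. By Schur's theorem, a periodic group of complex matrices is conjugate to a group of unitary matrices \cite[\S36]{CR}. This commutator subgroup is therefore relatively compact, and hence finite.

The Zariski closure of $S_x\cap G$, which contains $S_x$, has the same finite commutator subgroup. Its Zariski identity component is consequently abelian, and meets $S_x$ in an open subgroup of finite index. Like every closed abelian subgroup of $\Aff(N)$, this subgroup is compactly generated. So $S_x/Q$ is a finitely generated subgroup of the countable group $\Gb/Q$, and the claim follows.

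We now regard $W$ as a representation of $\Gb$. Collecting the $x$ with the same $S_x$, we obtain $W=\bigoplus_iW_i$, where each $W_i$ is nonzero and is subinduced from an open abelian subgroup. Let $\mathcal C$ be the family of all open abelian subgroups of $\Gb$ from which some nonzero subrepresentation of $W$ is subinduced.

Take $C,C'\in\mathcal C$. Let $0\ne\pi'\le W$ be subinduced from $C'$, with operator $a$ as in \eqref{eq:a}. Summing in \eqref{eq:a} over only the cosets that meet $C$, we see that $f\mapsto(a^{1/2}\pi'(g)^{-1}f)_{g\in C}$ is a nonzero bounded intertwiner from $\pi'|_C$ into a representation induced from $C\cap C'$. By polar decomposition and Proposition \ref{prop:01}, $W|_C$ is subinduced from $C\cap C'$. Any $\pi\le W$ that is subinduced from $C$ satisfies $\pi\le\Ind_C^{\Gb}(W|_C)$. By induction in stages it is subinduced from $C\cap C'$, and hence from $C'$.

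Two conclusions follow. The family $\mathcal C$, which is invariant under conjugation, is closed under finite intersections. Also every $W_i$, and therefore $W$, is subinduced from every member of $\mathcal C$.

Choose $C\in\mathcal C$ whose Zariski closure has the least dimension, and let $\mathbf C$ be the Zariski identity component of that closure. For $g\in\Gb$, the Zariski closure of $C\cap gCg^{-1}$ has the same dimension, so $g\mathbf Cg^{-1}=\mathbf C$. Thus $M_1=\Gb\cap\mathbf C$ is a normal abelian subgroup of $\Gb$. It contains an open subgroup of finite index in $C$. Hence it contains $Q$, and $W$ is subinduced from it. Put $M=G\cap M_1$. Since $G$ is dense, $G/M=\Gb/M_1$, and the operator that satisfies \eqref{eq:a} for $\Gb$ and $M_1$ does so for $G$ and $M$. This proves (iii).
\end{proof}

As a consequence we extend \cite[Theorem 3.1]{LPT}, which itself extends a theorem of F.~Martin and A.~Valette.

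\begin{corollary}
Under the conditions of Theorem \ref{thm:main}, $W$ is weakly equivalent to $\lambda_G$.
\end{corollary}

\begin{proof}
Since $M$ is abelian, $W|_M$ is weakly contained in $\lambda_M$. By continuity of induction, $W\le\Ind_M^G(W|_M)$ is weakly contained in $\lambda_G$. Conversely, given a finite set $\Sigma\subseteq G\setminus\{1\}$, there is a small ball disjoint from its images under $\Sigma$. Its normalized characteristic function $f$ satisfies $\ip{W(g)f}{f}=0$ for $g\in\Sigma$. So $\lambda_G$ is weakly contained in $W$.
\end{proof}

\section{Tiling sets and the wavelet representation on $L^2(\Rn)$}

In this section $N=\Rn$. Put $\chi_\xi(b)=e^{-2\pi i\ip{b}{\xi}}$ and $h\cdot\xi=(h^T)^{-1}\xi$. On the Fourier side $W$ becomes
\begin{equation}\label{eq:hat}
\widehat W(b,h)f(\xi)=\abs{\det h}^{1/2}\chi_\xi(b)f(h^{-1}\cdot\xi).
\end{equation}
Let
\[
K=\{k\in\Rn\mid\ip{k}{\Lambda}\subseteq\Z\},\qquad Y=\Rn/K.
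\]
The group $K$ is discrete and $H$-invariant, and it is trivial exactly when $\Lambda$ is dense. The character $\chi_\xi|_\Lambda$ depends only on $y=\xi+K$, and we denote it by $\chi_y$. These characters are distinct, so $\widehat W(\Lambda)''=L^\infty(Y)$.

For $h\ne1$ and $k\in K$, the equation $h\cdot\xi=\xi+k$ defines a null set. Hence $H$ acts freely on a conull subset of $Y$. By Lemma \ref{lem:mackey}, $\Ind_\Lambda^G\chi_y$ is irreducible for almost every $y$. For $F\subseteq Y$ we put
\[
\Pi_F=\int_F^\oplus\Ind_\Lambda^G\chi_y\,dy,
\]
and note that $\Pi_{h\cdot F}\cong\Pi_F$.

A \textbf{tiling set} for $H$, in $\Rn$ or in $Y$, is a Borel set whose images under $H$ partition that space up to null sets. There is one in $\Rn$ as soon as some Borel function $d\ge0$ satisfies
\begin{equation}\label{eq:d}
0<\sum_{h\in H}d(h\cdot\xi)<\infty\quad\text{a.e.}
\end{equation}
Indeed, we may select from almost every orbit the lexicographically first of the finitely many points at which $d$ is largest.

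\begin{theorem}\label{thm:tile}
For a wavelet group on $\Rn$ the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ has a tiling set $E\subseteq\Rn$;
\item[(b)] $W$ is a direct integral of irreducible representations induced from characters of $\Lambda$;
\item[(c)] $W$ is subinduced from $\Lambda$.
\end{enumerate}
If $\Lambda$ is dense, or if $H$ has no nontrivial normal subgroup consisting of unipotent matrices, they are also equivalent to the conditions of Theorem \ref{thm:main}. When \textup{(a)} holds,
\begin{equation}\label{eq:E}
W\cong\int_E^\oplus\Ind_\Lambda^G\chi_\xi\,d\xi.
\end{equation}
In that case $W$ is of type $\mathrm I$ if and only if $H$ has a tiling set $F$ in $Y$, and then $W\cong\#K\cdot\Pi_F$ with $\Pi_F$ multiplicity free.
\end{theorem}

\begin{proof}
Assume (a). The subspace $L^2(E)$ is $\Lambda$-invariant. By \eqref{eq:hat} its images $L^2(h\cdot E)$ are orthogonal and span $L^2(\Rn)$. So $W$ is induced from $\int_E^\oplus\chi_\xi\,d\xi$, which gives \eqref{eq:E} and (b). If (b) holds, we select the inducing vectors measurably as before and obtain (c).

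Assume (c), and let $a$ satisfy \eqref{eq:a} for $\widehat W$. It commutes with $L^\infty(Y)$, so it is decomposable with respect to $L^2(\Rn)=\int_Y^\oplus\ell^2(y)\,dy$, each coset $y$ being viewed as a countable subset of $\Rn$. Let $d(\xi)\ge0$ be its diagonal entry at $\xi$. Conjugation by $\widehat W(b,h)$ changes this entry to $d(h^{-1}\cdot\xi)$. Hence $\sum_hd(h\cdot\xi)=1$ a.e., and (a) follows from \eqref{eq:d}.

Let $M$ be as in Theorem \ref{thm:main}. By Lemma \ref{lem:aff}(b), its image in $H$ is a normal subgroup of unipotent matrices. If there is no nontrivial such subgroup, then $M\subseteq\Lambda$. If $\Lambda$ is dense, then $M\supseteq G\cap Q\supseteq\Lambda$, and $M=\Lambda$ because only translations commute with $\Lambda$. In either case (c) holds.

It remains to find the type. Cut $E$ into countably many pieces that map injectively onto sets $F_i\subseteq Y$. The sets $h\cdot F_i$ cover $Y$ up to a null set, so
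\begin{equation}\label{eq:Fi}
W\cong\bigoplus_i\Pi_{F_i}\qquad\text{and}\qquad W\ll\Pi_Y\ll W.
\end{equation}
If $F$ tiles $Y$, we may take $E$ to be its preimage, and then $W\cong\#K\cdot\Pi_F$. The restriction of $\Pi_F$ to $\Lambda$ is $\int_Y^\oplus\chi_y\,dy$, so $\Pi_F$ is multiplicity free.

Conversely, let $W$ be of type I, and let $F\subseteq Y$ be non-null. Then $\Pi_F$ has a nonzero multiplicity free subrepresentation. By Proposition \ref{prop:sub}, $\Pi_{F'}$ is multiplicity free for some non-null $F'\subseteq F$. If $F'\cap h\cdot F'$ were non-null for some $h\ne1$, then $F'$ would contain disjoint non-null sets $F''$ and $h\cdot F''$, giving orthogonal equivalent subrepresentations. So the images of $F'$ under $H$ are essentially disjoint. A maximal family of such sets with disjoint saturations has a tiling set as its union.
\end{proof}

The conclusion of \cite{LPT} thus holds whenever there are wavelets, even if, as in \cite{VV}, there is no wavelet set.

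\begin{corollary}
Let $\Gamma\subseteq\Lambda$ be a lattice, and for each $h\in H$ choose $g_h\in G$ with linear part $h$. If $\{W(g_h\gamma)\psi_i\mid h\in H,\ \gamma\in\Gamma,\ 1\le i\le l\}$ is a frame for $L^2(\Rn)$, then \eqref{eq:E} holds for some tiling set $E$.
\end{corollary}

\begin{proof}
We use the standard upper bound for the Calder\'on sum. Put $d=\sum_i\abs{\widehat\psi_i}^2$ and fix a finite set $\Sigma\subseteq H$. If $\widehat f$ is bounded and supported in a small enough ball, Parseval's identity gives
\[
\sum_{h\in\Sigma}\sum_{\gamma,i}\abs{\ip{f}{W(g_h\gamma)\psi_i}}^2=\frac1{\abs{\Rn/\Gamma}}\int\abs{\widehat f(\xi)}^2\sum_{h\in\Sigma}d(h^T\xi)\,d\xi.
\]
The upper frame bound shows that the sum in \eqref{eq:d} is bounded. Completeness shows that it is positive a.e.
\end{proof}

\begin{remark}\label{rem:ex}
Criterion (iii) of Theorem \ref{thm:main} cannot in general be replaced by the existence of a tiling set. Let $G=\Z^3\rtimes H$, where $H$ consists of the maps $t\mapsto(t_1+pt_3,\,t_2+qt_3,\,t_3)$ with $p,q\in\Z$. On almost every line parallel to the $\xi_3$-axis, $H$ acts by the dense group of translations $\Z\xi_1+\Z\xi_2$. So there is no tiling set. However, $M=(\Z^2\times0)H$ is normal and abelian, and multiplication by the characteristic function of $\{0\le t_3<1\}$ satisfies \eqref{eq:a}.

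Nor can (iii) be replaced by the commutativity of $Q$. For $G=\Z^2\rtimes\operatorname{SL}(2,\Z)$ the group $Q$ is trivial. But $\operatorname{SL}(2,\Z)$ has no nontrivial normal unipotent subgroup, and it has no tiling set because it is ergodic on $\R^2$ \cite[Section 2.2]{Z}. So $W$ has no monomial decomposition.
\end{remark}

We turn to the group $G$ generated by $\Z^n$ and one matrix $A\in\GL(n,\R)$. Any other lattice reduces to $\Z^n$ by conjugation. With $B=A^T$ we have
\[
\Lambda=\sum_{j\in\Z}A^j\Z^n,\qquad K=\bigcap_{j\in\Z}B^j\Z^n.
\]
Let $U$ be the span of $K$, let $r=\dim U$, and let $V=U^\perp$, an $A$-invariant subspace. Call a matrix \textbf{bounded} if the group it generates is bounded, that is, if it is similar to an orthogonal matrix.

\begin{theorem}\label{thm:matrix}
Every $A\in\GL(n,\R)$ falls under one of the following cases.
\begin{enumerate}
\item[(a)] $A$ is bounded. Let $C$ be the closure of $\langle A\rangle$. Then $W\cong\#K\cdot\int_F^\oplus W_y\,d\nu(y)$, where $F$ is a cross-section for the free $C$-orbits in $Y$, the integral is multiplicity free, and $W_y$ acts irreducibly on $L^2(C)$ by
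\[
[W_y(b,h)f](c)=\chi_{c\cdot y}(b)f(h^{-1}c).
\]
\item[(b)] $A|_V$ is unbounded. Then \eqref{eq:E} holds, and $W$ is of type $\mathrm I$ with uniform multiplicity $1$ if $r=0$ and $\infty$ if $r\geq1$.
\item[(c)] $A$ is unbounded and $A|_V$ is bounded. Then \eqref{eq:E} holds, $r\ge1$, and $W(G)''$ is of type $\mathrm{II}_1$. If $r=1$, the commutant is of type $\mathrm{II}_1$. If $r\ge2$, then $W\cong\infty\cdot\Pi_Y$.
\end{enumerate}
The representation $W$ is a direct integral of irreducible monomial representations if and only if $A$ is not similar to an orthogonal matrix of infinite order.
\end{theorem}

\begin{proof}
(a) Choose a $C$-invariant complement $U'$ of $U$. For almost every $\xi$, the $U'$-component of $\xi$ has a nonzero part in each complex weight space of $C$ in $U'$. An element of $C$ that fixes $\xi+K$ is then trivial on $U'$. There are only finitely many such elements, since $C$ preserves the lattice $K$ in $U$. Each of them other than $1$ fixes a null subset of $Y$. So almost every $C$-orbit in $Y$ is free, and as $C$ is compact the free orbits have a Borel cross-section $F$.

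Lift $F$ to $\Rn$. The map $(c,y,k)\mapsto c\cdot(y+k)$ identifies $C\times F\times K$ with a conull subset of $\Rn$. By invariance, Lebesgue measure becomes a product of Haar measure, a measure $\nu$ and counting measure. Formula \eqref{eq:hat} now gives the decomposition. Each $W_y$ is irreducible, because $W_y(\Lambda)''=L^\infty(C)$ and $H$ is dense in $C$. The integral is multiplicity free because its restriction to $\Lambda$ is.

If $A$ has finite order, the $W_y$ are induced from characters of $\Lambda$. If not, $Q$ contains the identity component of $C$, which is nontrivial and compact. Theorem \ref{thm:main} then excludes every monomial decomposition.

For unbounded $A$ we construct a tiling set in the manner of \cite{LSST}. If $B$ has an eigenvalue $\mu$ with $\abs\mu\ne1$, take a nonzero linear map $\ell\colon\Rn\to\mathbb C$ with $\ell B=\mu\ell$, and put
\[
E=\{1\le\abs\ell<\max(\abs\mu,\abs\mu^{-1})\}.
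\]
Otherwise $B$ has a nontrivial Jordan block with $\abs\mu=1$. Then there are $\ell\ne0$ and $\ell'$ with $\ell B=\mu\ell$ and $\ell'B=\mu(\ell'+\ell)$, and we put
\[
E=\{0\le\operatorname{Re}(\ell'/\ell)<1\}.
\]
In both cases $E$ is a tiling set. This proves \eqref{eq:E} and the last assertion of the theorem.

(b) The transpose of $A|_V$ is the map induced by $B$ on $\Rn/U$. The construction above gives a tiling set in $\Rn/U$. Its preimage tiles $Y$, and Theorem \ref{thm:tile} applies.

(c) Here $r\ge1$, since $V\neq\Rn$. The matrix $B$ preserves $K$ and is bounded on $\Rn/U$. So $\abs{\det B}=1$, and $Y$ is a countable union of invariant sets of finite measure. Both $\Pi_Y(G)''$ and its commutant are thus copies of the crossed product $L^\infty(Y)\rtimes\Z$ for a free action with an equivalent invariant probability measure. They are of type $\mathrm{II}_1$, and by \eqref{eq:Fi} so is $W(G)''$.

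The center-valued trace of the projection onto $\Pi_F$ is the conditional expectation of $\mathbf 1_F$ onto the invariant functions. By \eqref{eq:Fi}, the center-valued dimension $\Delta$ of $W$ is the conditional expectation of $m(y)=\#(E\cap y)$. We must show that $\Delta<\infty$ a.e.\ if $r=1$, and that $\Delta=\infty$ a.e.\ if $r\ge2$.

Let $r=1$, with $K=\Z k$ and $Bk=\pm k$. All eigenvalues of $B$ have modulus one, so we are in the Jordan case. The functionals $\ell$ and $\ell'$ cannot both vanish at $k$, since $B$ is bounded on $\Rn/U$. Evaluating their defining relations at $k$ gives $\mu=\pm1$, $\ell(k)=0$ and $\ell'(k)\ne0$. We may then take $\ell$ and $\ell'$ real, and obtain $m(y)\le1+\abs{\ell(y)/\ell'(k)}$. This bound is finite and invariant, so $\Delta<\infty$.

Let $r\ge2$, and suppose that $\Delta$ is finite on a non-null set. Then there is a non-null set $Z\subseteq\Rn$, invariant under $K$ and $B$ and bounded modulo $U$, with $\abs{E\cap Z}<\infty$. Put
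\[
\Omega_R=\{\xi\in Z\mid\|\xi\|\le R,\ \abs{\ell(\xi)}\ge\epsilon\}.
\]
For a small fixed $\epsilon>0$ there is $c>0$ with $\abs{\Omega_R}\ge cR^r$ for large $R$. Indeed, if $\ell$ vanishes on $U$ this follows from periodicity, and otherwise the condition on $\ell$ removes a set of measure $O(R^{r-1})$. On the other hand, $B$ multiplies $\abs\ell$ by $\abs\mu\ne1$ in the first case, and adds $1$ to $\operatorname{Re}(\ell'/\ell)$ in the second. So every orbit meets $\Omega_R$ in $O(R)$ points, uniformly. Hence
\[
\abs{\Omega_R}=\int_{E\cap Z}\#\{j\mid B^j\xi\in\Omega_R\}\,d\xi=O(R),
\]
a contradiction.
\end{proof}

\begin{remark}
An expansive matrix falls under (b) with $r=0$, as does the matrix $\operatorname{diag}(2,1/2)$ of \cite{VV}. The matrix $\operatorname{diag}(2,1)$ falls under (b) with $r=1$. Case (c) contains $\left(\begin{smallmatrix}1&\sqrt2\\0&1\end{smallmatrix}\right)$, with $r=1$, and $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with $r=2$.

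If $\langle A\rangle$ has finite index in a dilation group $H$ and $A$ is unbounded, then $d=\mathbf 1_E$ satisfies \eqref{eq:d} for $H$. Theorem \ref{thm:tile} therefore extends the decomposition of \cite{BMPT} to every crystal group, in any dimension, with any compatible dilation.
\end{remark}

\section{The wavelet representation of a single dilation on a nilpotent group}

We return to a general $N$. When the dilation group is virtually cyclic, the criterion of Theorem \ref{thm:main} takes a simple form. For one automorphism we can decompose $W$ even when the criterion fails.

\begin{theorem}\label{thm:nil}
\textup{(a)} If $H$ has a cyclic subgroup of finite index, then $W$ is a direct integral of irreducible monomial representations if and only if $Q$ is abelian.

\textup{(b)} Let $G$ be generated by a lattice of $N$ and any $\alpha\in\Aut(N)$. Then $W$ is a direct integral of irreducible representations of the form $\Ind_{S\cap G}^G(\rho|_{S\cap G})$, where $S$ is an open subgroup of $\Gb$ and $\rho$ is a representation of $S$ that is irreducible on $Q$.
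\end{theorem}

We shall use the following case of \cite[Theorem 3.4]{CO}. Let $L$ be a simply connected exponential solvable Lie group, and let $P$ be a closed connected subgroup with Lie algebra $\mathfrak p$. If $P$ acts freely, by the coadjoint action, at some point of $\mathfrak p^\perp$, then $\Ind_P^L1\ll\lambda_L$.

\begin{proposition}\label{prop:reg}
If $H$ has a cyclic subgroup of finite index, then $W|_{\Gb}\ll\lambda_{\Gb}$.
\end{proposition}

\begin{proof}
Call a closed subgroup $L$ of $\Aff(N)$ good if $W|_L\ll\lambda_L$. The group $N$ is good, and closed subgroups of good groups are good. If $L$ has a good normal subgroup $L_0$ with compact quotient, then $L$ is good, because
\[
W|_L\le W|_L\otimes\lambda_{L/L_0}=\Ind_{L_0}^L(W|_{L_0}).
\]

Let $\langle\alpha\rangle$ be normal and of finite index in $H$. The real Jordan decomposition gives $\alpha=\kappa\exp\delta$, where $\kappa$ generates a relatively compact group of automorphisms and $\delta$ is a derivation with real eigenvalues that commutes with $\kappa$. Put $P=\exp\R\delta$. If $\delta=0$, then $N\rtimes P=N$ is good. If $\delta\ne0$, then $N\rtimes P$ is exponential solvable and $W$ restricts to $\Ind_P^{N\rtimes P}1$. Here $\mathfrak p^\perp$ is the dual of the Lie algebra of $N$, and $P$ acts freely at any $\ell$ with $\ell\circ\delta\ne0$. So $N\rtimes P$ is again good. It follows in turn that $N\rtimes(\overline{\langle\kappa\rangle}P)$, $N\rtimes\overline{\langle\alpha\rangle}$, $N\rtimes\overline H$ and $\Gb$ are good.
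\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
(a) Since $\lambda_{\Gb}=\Ind_Q^{\Gb}\lambda_Q$, Proposition \ref{prop:reg} shows that $W$ is subinduced from the normal subgroup $G\cap Q$. Both implications now follow from Theorem \ref{thm:main}.

(b) We have $\Gb=\overline\Lambda\rtimes\overline H$, where $\overline H$ is either discrete or compact. The identity component $V$ of $\overline\Lambda$ is normalized by a lattice, and so is normal in $N$. The group $Q$ is the semidirect product of $V$ with a possibly trivial torus. It is the identity component of a real algebraic group, and is therefore of type I \cite{D}. The group $D=\Gb/Q$ has the normal subgroup $D_0=\overline\Lambda/V$, with cyclic quotient. Being discrete in $N/V$, the group $D_0$ is finitely generated, torsion free and nilpotent \cite[Chapter II]{R}. In particular, roots in $D_0$ are unique, and $D$ has only countably many subgroups.

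Fix $\pi\in\widehat Q$. Following Mackey, let $\widetilde D$ be the group of pairs $(g,u)$, with $g\in\Gb$ and $u$ a unitary satisfying $u\pi(q)u^*=\pi(gqg^{-1})$ for all $q\in Q$, modulo the pairs $(q,\pi(q))$. It is a central extension by $\T$ of a subgroup of $D$. Let $\widetilde D_0$ be the part lying over $D_0$. Choose a maximal abelian subgroup $\widetilde S_0$ of $\widetilde D_0$, and let $\widetilde S$ be its centralizer in $\widetilde D$. Then $\widetilde S_0$ is central in $\widetilde S$ with cyclic quotient, so $\widetilde S$ is abelian.

Let $S_0\subseteq S$ be the corresponding open subgroups of $\Gb$. Extend the identity character of $\T$ to a character $\omega$ of $\widetilde S$. Then $\rho(s)=\overline{\omega(s,u)}\,u$ defines an extension of $\pi$ to $S$, and
\[
\Ind_Q^S\pi\cong\int_{\widehat{S/Q}}^\oplus\rho\otimes\chi\,d\chi.
\]

We claim that $\Ind_S^{\Gb}(\rho\otimes\chi)$ is irreducible for almost every $\chi$. If it is reducible, Lemma \ref{lem:mackey} gives $g\in G\setminus S$ and $(g,u)\in\widetilde D$ such that $S_g$ has finite index in $S$ and
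\begin{equation}\label{eq:u}
u\rho(s)u^*=\chi([g,s])\,\rho(gsg^{-1}),\qquad s\in S_g.
\end{equation}
Since $g$ determines $u$ up to a scalar, this prescribes the value of $\chi([g,s])$ in terms of $g$ and $s$. Take $s\in S_0\cap S_g\cap G$. The image of $[g,s]$ in $D$ lies in $D_0$, so it is either trivial or of infinite order. In the latter case only a null set of characters take the prescribed value.

There are countably many pairs $(g,s)$. So for $\chi$ outside a null set, $g$ centralizes a subgroup of finite index in $S_0/Q$. By uniqueness of roots it centralizes $S_0/Q$. Now \eqref{eq:u} gives $u\rho(s)u^*\rho(s)^*=\pi([g,s])$ for all $s\in S_0$. This says that $(g,u)$ centralizes $\widetilde S_0$, so $g\in S$, a contradiction. The claim is proved.

For each of the countably many open subgroups $S$ with $S/Q$ abelian, the representations $\rho$ of $S$ that are irreducible on $Q$ and satisfy the claim form a Borel set. By von Neumann's selection theorem we can partition $\widehat Q$, up to a Plancherel null set, into measurable sets $Z_S$, and choose such extensions $\rho_\pi$ measurably on each $Z_S$. Put
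\[
\sigma_S=\int_{Z_S}^\oplus\int_{\widehat{S/Q}}^\oplus\rho_\pi\otimes\chi\,d\chi\,d\pi.
\]
As $Q$ is of type I, an operator commuting with $\sigma_S$ is decomposable over $Z_S$. Its fibers have the form $1\otimes x_\pi$, with $x_\pi$ commuting with $\lambda_{S/Q}$. So the commutant of $\sigma_S$ is the diagonal algebra.

By Proposition \ref{prop:reg}, $W\ll\bigoplus_S\Ind_S^{\Gb}\sigma_S$. Hence $W=\bigoplus_SW_S$ with $W_S\ll\Ind_S^{\Gb}\sigma_S$, and Proposition \ref{prop:sub} decomposes each $W_S$. Restriction to the dense subgroup $G$ preserves irreducibility and yields components of the stated form.
\end{proof}

\begin{remark}
If $\alpha$ is expansive, then $\Lambda$ is dense and $Q=N$. So for noncommutative $N$ the irreducible components found in \cite{CMO} cannot be replaced by monomial ones. Monomial decompositions do occur on noncommutative groups. For instance, on the Heisenberg group with its integer lattice, the automorphism $(x,y,z)\mapsto(2x,y,2z)$ has $Q=\{y=0\}$, which is abelian.

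Theorem \ref{thm:main} decides the existence of a monomial decomposition for every wavelet group. When there is none, we have described the irreducible components only for groups generated by a lattice and one dilation.
\end{remark}

\end{document}
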